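\documentclass{birkjour}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Long time behaviour on partial isometries]{Integrable flows on partial isometries:\\ long time behaviour in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in finite dimension every solution of the integrable hierarchy on partial isometries, of any rank, approaches explicit quasi-periodic solutions as $t\to\pm\infty$. The error is $O(1/|t|)$, and this is optimal in every rank greater than one. We also determine exactly which solutions are quasi-periodic, and show that all the others are non-recurrent.
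\end{abstract}
\subjclass{70H06, 37J35, 14H70, 34C27}
\keywords{partial isometries, integrable systems, singular spectral curves, Szeg\H o kernel, quasi-periodic solutions}

\maketitle

\section{Introduction}

The subject of this paper is the hierarchy of Lax equations which Goli\'nski and Odzijewicz \cite{GO} associated with the restricted Grassmannian. Goli\'nski and Tumpach \cite{GT1,GT2} showed that, when one diagonal block of the Lax matrix vanishes, it induces commuting flows on partial isometries. They integrated these flows in rank one, in finite dimension in \cite{GT1} and in infinite dimension in \cite{GT2}. In that case each coordinate rotates with constant velocity, so that in finite dimension every solution is quasi-periodic. The behaviour of partial isometries of higher rank, and of unitary ones, is posed as an open problem in \cite{GT1}.

For generic initial values, Lax equations of this type are integrated in theta functions by classical methods \cite{Dub,AHH}; versions based on the Szeg\H o kernel can be found in \cite{BG,BKS}. A statement about \emph{all} solutions has to deal with singular, reducible and non-reduced spectral curves. Baker--Akhiezer functions on singular curves are studied in \cite{Tai,KLSS}. Izosimov \cite{Izo} described the level sets, and linearized the flows on them, for nodal curves and a leading coefficient with simple spectrum. In our case the leading coefficient is a projector and no restriction is put on the curve. Integrability by itself says little about singular levels, since these can even carry positive entropy \cite{BT}.

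We describe the long time behaviour of every solution in finite dimension. Theorem~\ref{thm:main} says that each solution is within $O(1/|t|)$ of a quasi-periodic one as $t\to\pm\infty$, gives the two limits explicitly, and shows that a solution is either quasi-periodic or non-recurrent, according to a criterion on the initial value. The rate is attained in every rank greater than one and in the unitary case. Corollary~\ref{cor:all} identifies the initial values for which the quasi-periodicity found in \cite{GT1} persists. The diagonal block need not vanish, and the theorem also covers the free rigid body in any dimension. To our knowledge these results are new.

The tools have classical sources. The Szeg\H o kernel as a reproducing kernel on a real Riemann surface is treated by Fay \cite{Fay}. Its relation to determinantal representations appears in the work of Ball and Vinnikov \cite{BV}, and the isometry between Hardy spaces on a surface and vector valued Hardy spaces in that of Alpay and Vinnikov \cite{AV}. Describing a singular curve by linear conditions on its normalization is standard, see \cite{Tai}. We combine these ideas to write the solution as a real analytic function on the product of a torus and a Grassmannian. This reduces the problem to a linear flow on the Grassmannian, as for matrix Riccati equations \cite{Sha}.

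\section{The equations of motion and their Lax form}

\subsection{Flows on skew-hermitian matrices}

Let $\H=\H_+\oplus\H_-$ with $\dim\H_+=N$, $\dim\H_-=M$ and $d=N+M$. Denote by $P_+$ the orthogonal projector onto $\H_+$. For a skew-hermitian operator $\mu$ and $n,k\geq1$ the hierarchy reads
\begin{equation}\label{hier}
\frac{\partial\mu}{\partial t^n_k}=i^{n+1}[\mu,H^n_k(\mu)],\qquad
H^n_k(\mu)=\sum_{\substack{i_0,\dots,i_n\in\{0,1\}\\ i_0+\dots+i_n=k}}P_+^{i_0}\mu P_+^{i_1}\cdots\mu P_+^{i_n}.
\end{equation}
These flows commute \cite{GO}, and they are trivial for $k>n+1$.

Put $X=-i\mu$ and $L(x)=P_++xX$. For $h\in\R[x,x^{-1},y]$ write
\[
h(x,L(x))=\sum_jx^j\Phi_j,\qquad W(x)=\sum_{j>0}x^j\Phi_j,
\]
and consider the equation
\begin{equation}\label{flow}
\dot X=i[X,\Phi_0].
\end{equation}
The matrices $\Phi_j$ are hermitian, so $\|X\|$ is conserved and solutions exist for all~$t$.

\begin{prop}\label{prop:lax}
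Equation \eqref{flow} is equivalent to $\dot L=i[W,L]$ and preserves the diagonal blocks of $X$. Equation \eqref{hier} corresponds to
\[
h=h^n_k=(-1)^nx^{-n}y^{n+1}(y-1)^{k-1}.
\]
\end{prop}
\begin{proof}
Since $h(x,L)$ commutes with $L$, we have $[P_+,\Phi_j]+[X,\Phi_{j-1}]=0$. Hence $[W,L]=x[X,\Phi_0]=-x[P_+,\Phi_1]$, which gives the first two claims. From $(y-P_+)^{-1}=y^{-1}(1+(y-1)^{-1}P_+)$ we get, for small $x$,
\[
(y-L(x))^{-1}=\sum_{m,l\geq0}x^my^{-m-1}(y-1)^{-l}H^m_l(X).
\]
Multiply by $y^{n+1}(y-1)^{k-1}$, integrate over a large circle in $y$ and take the coefficient of $x^n$. Only $l=k$ contributes, so $\Phi_0=(-1)^nH^n_k(X)$. With $\mu=iX$ this is \eqref{hier}.
\end{proof}

The solution at the multi-time $(t^n_k)$ is therefore the solution of \eqref{flow} at time one for $h=\sum t^n_kh^n_k$. Given a solution $L_t$, we define $\Psi_t(x)$ by $\dot\Psi=iW\Psi$ and $\Psi_0=1$. It is entire in $x$, and
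\begin{equation}\label{Psi}
\Psi_t(0)=1,\qquad \Psi_t(\bar x)^*=\Psi_t(x)^{-1},\qquad L_t=\Psi_tL_0\Psi_t^{-1}.
\end{equation}

\subsection{Flows on partial isometries}

If $\mu_{++}=0$, the polar decomposition $\mu_{-+}=uB$ gives
\begin{equation}\label{block}
\mu=\begin{pmatrix}0&-Bu^*\\ uB&D\end{pmatrix}.
\end{equation}
By \cite{GT1,GT2} the matrices $B\geq0$ and $D=-D^*$ are constant along \eqref{hier}. The partial isometry $u$, whose initial space is $(\ker B)^\perp$, is thus a fixed linear function of $\mu$. For example, the equation for $t=t^3_2$ is
\begin{equation}\label{eq32}
\dot u=-DuB^2-uB^2u^*Du.
\end{equation}

We call a function of one or several times \emph{quasi-periodic} if it is the composition of a linear map into some $\R^m$ with a real analytic function on $\R^m/\mathbb Z^m$. A quasi-periodic function of $t$ which tends to zero as $t\to+\infty$, or as $t\to-\infty$, vanishes identically. A solution is \emph{recurrent} if $\mu(t_j)\to\mu(0)$ for some sequence with $|t_j|\to\infty$. Quasi-periodic solutions are recurrent.

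\section{2+4 dimensional case}

We start with a family of rank two solutions which displays the possible types of behaviour. It comes from the Darboux transformation of a plane wave for the focusing nonlinear Schr\"odinger equation, but it can be verified directly.

Let $N=2$, $M=4$ and $D=i\operatorname{diag}(a_1,\dots,a_4)$ with $(a_j)=(-2,-1,1,2)$. Put
\[
(w_j)=\left(-\tfrac1{12},\tfrac16,-\tfrac16,\tfrac1{12}\right),\qquad k_j=\operatorname{sgn}(w_j)\sqrt{1+a_j^2}.
\]
The sum $\sum_jw_ja_j^m$ equals $1$ for $m=3$ and $0$ for $m=0,1,2,4$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The matrix $w_j(k_j+a_j\sigma_3+\sigma_1)$ is positive of rank one. So it equals $c_jc_j^*$, where $c_j\in\C^2$ is an eigenvector of $a_j\sigma_3+\sigma_1$ with eigenvalue $k_j$.

Fix $\gamma>0$ and a solution of $\dot\vartheta=2\gamma\cos\vartheta-2$. Define
\[
Y=\cos\vartheta\,\sigma_2+\sin\vartheta\,\sigma_3,\qquad \lambda=1-2\gamma\cos\vartheta,\qquad G(a)=a+i\gamma Y.
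\]
The identities $\gamma[Y,\sigma_3]=i(1-\lambda)\sigma_1$, $Y\sigma_1=-\sigma_1Y$ and $i\dot Y=(1+\lambda)Y\sigma_1$ give
\begin{equation}\label{darboux}
\dot G+iG(a\sigma_3+\sigma_1)=i(a\sigma_3+\lambda\sigma_1)G.
\end{equation}
Put $b=\sum_jw_jk_j(a_j^2+\gamma^2)$, which is greater than $1$. Let $v$ be the $4\times2$ matrix with rows $\phi_j^*$, where
\begin{equation}\label{phi}
\phi_j(t)=e^{i(k_j+ba_j)t}\,(a_j+i\gamma Y(t))\,c_j.
\end{equation}
For real $a$ we have $GG^*=a^2+\gamma^2$, and $G(a\sigma_3+\sigma_1)G^*$ is a polynomial in $a$ beginning with $a^3\sigma_3+a^2\lambda\sigma_1$. Since $w_jk_j$ is even in $a_j$, it follows that
\[
v^*v=\sum_j\phi_j\phi_j^*=b+\sigma_3=:B^2,\qquad v^*Dv=i\sum_ja_j\phi_j\phi_j^*=i\lambda\sigma_1.
\]
By \eqref{darboux}, $\dot\phi_j=i(a_jB^2+\lambda\sigma_1)\phi_j$, that is, $\dot v=-DvB^2-vv^*Dv$. Hence $u=vB^{-1}$ is a partial isometry of rank two solving \eqref{eq32}.

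For $\gamma<1$ the matrix $Y$ is periodic and $u$ is quasi-periodic. For $\gamma>1$ a non-constant $Y$ tends exponentially fast to two different limits as $t\to\pm\infty$, so $u$ connects two quasi-periodic solutions. The remaining value $\gamma=1$ gives slow convergence.

\begin{prop}\label{prop:sharp}
In every rank $r\geq2$, equation \eqref{eq32} has, for suitable $N$, $M$, $B$, $D$, a solution which is not within $o(1/t)$ of any quasi-periodic function as $t\to+\infty$. There is also such a solution in the unitary group $U(4)$.
\end{prop}
\begin{proof}
Take $\gamma=1$ and $\cot(\vartheta/2)=2t$. Then $\lambda=4/(1+4t^2)-1$ is the profile of the Peregrine breather \cite{Per}, and $(Y-\sigma_2)^2=4/(1+4t^2)$. Replacing $Y$ by $\sigma_2$ in \eqref{phi} gives a quasi-periodic function $v^\infty$, and
\[
\Tr (v-v^\infty)^*(v-v^\infty)=\frac4{1+4t^2}\sum_j\|c_j\|^2.
\]
A quasi-periodic function asymptotic to $v$ must equal $v^\infty$. This settles $r=2$, and direct sums with $1\times1$ solutions give all higher ranks.

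With $Q=uB^2u^*$, equation \eqref{eq32} reads $\dot u=-(DQ+QD)u$. Complete $u(0)$ to a unitary matrix $U(0)$ and solve $\dot U=-(DQ+QD)U$. Then $e^{-2tD}U$ is a unitary solution of \eqref{eq32} with $B^2$ replaced by $(B^2\oplus0)+1$. Its first two columns form the matrix $e^{-2tD}u$, so it has the required property.
\end{proof}

\section{Spectral data in arbitrary finite dimension}\label{sec:spectral}

From now on $\mu(0)$ is any skew-hermitian matrix and $h$ is any element of $\R[x,x^{-1},y]$.

\subsection{The curve and the eigenvectors}

Write $\det(y-L_0(x))=\prod_j\mathcal P_j(x,y)^{m_j}$ with distinct irreducible factors, monic in $y$. Let $C_j$ be the compact Riemann surface of $\mathcal P_j=0$. Denote by $C$ the disjoint union of the $C_j$, and by $\Gamma$ the disjoint union in which $C_j$ is taken $m_j$ times. The function $x$ has degree $d$ on $\Gamma$.

For real $x$ all roots $y$ are real. So each $\mathcal P_j$ has real coefficients, and complex conjugation induces an involution $p\mapsto\bar p$ of each component. Its fixed set is $\Gamma_0=x^{-1}(\R\cup\{\infty\})$. The fixed set of an antiholomorphic involution is a smooth curve, so $x$ is unramified on $\Gamma_0$. Put $\Gamma_\pm=\{\pm\Ima x>0\}$ and orient $\Gamma_0$ as the boundary of $\Gamma_+$. For scalar or vector functions write $f^\#(p)=f(\bar p)^*$, and put $(f\,dx)^\#=f^\#dx$. The order of a vector or matrix function is the least order of its entries.

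\begin{prop}\label{prop:frame}
There is a meromorphic function $e:\Gamma\to\H$ with $L_0(x)e=ye$ such that, with $\rho=e^\#e$,
\begin{equation}\label{complete}
\sum_{x(p)=x}\frac{e(p)e^\#(p)}{\rho(p)}=1,\qquad e^\#(p)e(q)=0\quad\text{if }x(p)=x(q),\ p\neq q,
\end{equation}
for generic $x$. Its values $e_a=e(p_a)$ at the points $p_1,\dots,p_d$ over $x=0$ can be taken to form an orthonormal basis. On $\Gamma_0$ we have $\rho\geq0$ and $\ord\rho=2\ord e$.
\end{prop}
\begin{proof}
The matrix $L_0(x)$ is diagonalizable for real $x$. Hence the kernel of $y-L_0(x)$ over the function field of $C_j$ has dimension $m_j$. We have $f^\#f=\|f\|^2$ at real points, so $f^\#f\neq0$ for $f\neq0$. The Gram--Schmidt process without normalization therefore gives a basis of this kernel, orthogonal for the form $f^\#g$. Put one basis vector on each copy of $C_j$, and multiply it by a meromorphic function so that its values over $x=0$ are unit vectors. For generic real $x$, and by continuity for $x=0$, the $d$ vectors $e(p)$ form an orthogonal basis. This gives \eqref{complete} by analytic continuation. The last claim follows from $\rho=\|e\|^2$ on $\Gamma_0$.
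\end{proof}

The vector $e_a$ lies in $\H_+$ if $y(p_a)=1$ and in $\H_-$ if $y(p_a)=0$. Summing $ee^\#/\rho$ over the copies of each component gives the eigenprojection $\Pi$ of $L_0(x)$ for the eigenvalue $y$. It is a meromorphic function on $C$, independent of all choices.

Put $\kappa=dx/\rho$. Define a divisor $\Delta$ on $\Gamma_+\cup\Gamma_0$ by
\[
\Delta(p)=\begin{cases}-\ord_pe^\#,&x(p)\neq\infty,\\ -\ord_pe^\#-1,&x(p)=\infty.\end{cases}
\]
On $\Gamma_0$ we have $2\Delta=(\kappa)$. So $\Delta$ extends uniquely to $\Gamma$ in such a way that
\begin{equation}\label{Delta}
\Delta+\bar\Delta=(\kappa).
\end{equation}
Its degree on a component of genus $g$ is $g-1$.

Let $Z$ be the divisor of poles of $ee^\#\kappa$ in $\Gamma_+$, and let $\Sigma$ be the union of the fibres of $x$ which meet $Z$. If all $m_j=1$, then
\[
ee^\#\kappa=\Pi\,dx=\frac{\operatorname{adj}(y-L_0)\,dx}{\partial_y\det(y-L_0)}.
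\]
In that case $Z$ lies over the non-real singular points of the plane curve, and it has no multiple points if these are nodes.

Let $\mathcal O_\Sigma(\Delta)$ be the space of germs along $\Sigma$ of meromorphic functions with divisor $\geq-\Delta$, and put $J=\mathcal O_\Sigma(\Delta)/\mathcal O_\Sigma(\Delta-Z)$. The functionals
\begin{equation}\label{functionals}
f\longmapsto\sum_{x(p)=x_0}\Res_p\,(x-x_0)^j\,(v^*e)\,f\kappa,\qquad x_0\in x(\Sigma),\ j\geq0,\ v\in\H,
\end{equation}
vanish on $\mathcal O_\Sigma(\Delta-Z)$. They span a subspace $\Lambda\subset J^*$, whose dimension we denote by $\delta$.

The meaning of $\Lambda$ is the following. By \eqref{complete}, the equation $f=e^\#F(x)$ has the unique meromorphic solution
\begin{equation}\label{inverse}
F(x)=\sum_{x(p)=x}e(p)f(p)/\rho(p).
\end{equation}
The sums \eqref{functionals} are the polar Laurent coefficients of $v^*F$ at $x_0$. Thus \emph{a germ $f\in\mathcal O_\Sigma(\Delta)$ equals $e^\#F$ with $F$ holomorphic if and only if $\Lambda$ annihilates $f$}. Over the other points of the upper half-plane, $(f)\geq-\Delta$ makes $ef\kappa$ holomorphic, so $F$ is holomorphic there without further conditions.

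\subsection{The Szeg\H o kernel}

Call a meromorphic differential $\xi$ on $\Gamma$ \emph{admissible} if it has poles only over $x=\infty$, has no residues, has real periods, and satisfies $\xi^\#=\xi$. There is a unique differential $\xi_h$ with real periods which is holomorphic for $x\neq\infty$ and has the same principal parts as $dh$ over $x=\infty$. By uniqueness it is admissible, real linear in $h$, and the same on all copies of a component.

Let $\xi$ be admissible. Call a function $f$ \emph{$\xi$-regular} if locally $f\exp(i\int\xi)$ is meromorphic with divisor $\geq-\Delta$. Such functions are the holomorphic sections of a line bundle. By \eqref{Delta}, the differential $g^\#f\kappa$ is holomorphic at $p$ whenever $f$ is $\xi$-regular at $p$ and $g$ is $\xi$-regular at $\bar p$. Let $\A_\xi$ be the space of functions which are $\xi$-regular near $\Gamma_+\cup\Gamma_0$, with the positive definite scalar product
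\[
\ip gf=\frac1{2\pi}\int_{\Gamma_0}\bar gf\kappa.
\]

On a component of genus $g\geq1$ fix canonical cycles $\mathfrak a_j,\mathfrak b_j$, the normalized holomorphic differentials $\omega=(\omega_j)$, and a non-singular odd half-period $\nu$. We use two standard facts \cite[Chapters I, II]{Fay}. The differential $\omega_\nu=\sum_j\partial_j\theta(\nu)\omega_j$ has a divisor of the form $2\mathcal N$. The divisor of $\theta(\nu+\int_q^p\omega)$ is the sum of the diagonal, $\{p\in\mathcal N\}$ and $\{q\in\mathcal N\}$.

Let $\eta$ be the differential with simple poles, residue divisor $\mathcal N-\Delta$ and zero $\mathfrak a$-periods. Put
\[
\zeta=\nu+\frac1{2\pi i}\oint_{\mathfrak b}\eta,\qquad \alpha=\frac1{2\pi}\oint_{\mathfrak a}\xi,\qquad \beta=-\frac1{2\pi}\oint_{\mathfrak b}\xi,
\]
and let $\theta[\xi]$ be the theta function with characteristics $\alpha,\beta$. Define
\begin{equation}\label{szego}
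S_\xi(p,q)=\frac{\theta[\xi]\bigl(\zeta+\int_q^p\omega\bigr)}{\theta[\xi](\zeta)\,\theta\bigl(\nu+\int_q^p\omega\bigr)}\;\frac{\omega_\nu}{\kappa}(q)\;\exp\int_q^p(\eta-i\xi),
\end{equation}
with the same path in all integrals. On a rational component with global coordinate $w$, replace the first fraction by $1/(w(p)-w(q))$, and take $\omega_\nu=dw$ and $\mathcal N=-\{w=\infty\}$. If $p$ and $q$ lie on different components, put $S_\xi(p,q)=0$.

For $\ell\in J^*$ put $\ell^\#(g)=\overline{\ell(g^\#)}$. A functional written in place of an argument of a kernel is applied in that variable.

\begin{prop}\label{prop:szego}
Let $\Delta$ be any divisor satisfying \eqref{Delta}, and let $\xi$ be admissible. Then $\theta[\xi](\zeta)\neq0$, and for $f\in\A_\xi$, generic $q\in\Gamma_-$ and $\ell\in J^*$ we have
\begin{equation}\label{reproduce}
\ip{iS_\xi(\cdot,q)}f=f(\bar q),\qquad \ip{iS_\xi(\cdot,\ell^\#)}f=\ell(f).
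\end{equation}
Moreover $iS_\xi(\ell,\ell^\#)>0$ for $\ell\neq0$.
\end{prop}
\begin{proof}
Along $\mathfrak a_j$ and $\mathfrak b_j$, the quotient $\theta[\xi](\zeta+\int\omega)/\theta(\nu+\int\omega)$ acquires the factors $e^{2\pi i\alpha_j}$ and $e^{-2\pi i(\beta_j+\zeta_j-\nu_j)}$. The exponential in \eqref{szego} cancels them. So, with the constant $\theta[\xi](\zeta)$ omitted and $q$ generic, \eqref{szego} is a single valued function of $p$. It is $\xi$-regular except for at most a simple pole at $p=q$.

Suppose that $\theta[\xi](\zeta)=0$. Let $\Theta$ be a partial derivative of $\theta[\xi]$ of the lowest order, possibly zero, for which $\Theta(\zeta+\int_q^p\omega)$ is not identically zero in $(p,q)$. This expression has the same multipliers as the numerator of \eqref{szego}, because the derivatives of lower order give zero. Also $\Theta(\zeta)=0$. For order zero this is our assumption. Otherwise it follows by differentiating the identities of lower order in $p$ at $p=q$, since the $\omega_j$ are linearly independent. Using $\Theta$ in the numerator, we get for generic $q$ a function $f\neq0$ which is $\xi$-regular on the whole component. Then $f^\#f\kappa$ is holomorphic, so $\ip ff=0$ by Stokes' theorem. This is a contradiction.

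Hence $S_\xi$ is well defined, and $S_\xi(\cdot,q)\kappa$ has residue $1$ at $q$. For $q\in\Gamma_-$ the only possible pole of $S_\xi(\cdot,q)^\#f\kappa$ in $\Gamma_+\cup\Gamma_0$ is at $\bar q$, with residue $f(\bar q)$. This proves the first identity in \eqref{reproduce}.

Away from the diagonal and from $x=\infty$, the divisor of $S_\xi$ in the variable $q$ is at least $-\mathcal N+2\mathcal N-(\kappa)-(\mathcal N-\Delta)=-\bar\Delta$. So $\ell^\#$ can be applied in $q$. It is given by integrals over small circles in $\Gamma_-$. Therefore $S_\xi(\cdot,\ell^\#)\in\A_\xi$, and the second identity follows from the first.

Finally, $iS_\xi(\ell,\ell^\#)$ is the squared norm of the vector representing $\ell$. The map $\A_\xi\to J$ is onto by the Riemann--Roch theorem, because arbitrary poles in $\Gamma_-$ are allowed. So this vector is non-zero when $\ell\neq0$.
\end{proof}

\subsection{The solution in terms of a Gram matrix}

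Put $\psi_t(p)=\Psi_t(x(p))e(p)$ and
\[
K_t(p,q)=\frac{\psi_t^\#(p)\psi_t(q)}{x(p)-x(q)}.
\]

\begin{prop}\label{prop:det}
Let $\ell_1,\dots,\ell_\delta$ be a basis of $\Lambda$ and let $S=S_{t\xi_h}$. Then
\begin{equation}\label{det}
K_t(p,q)=\frac{\det\begin{pmatrix}S(p,q)&\bigl(S(p,\ell_l^\#)\bigr)_l\\[2pt] \bigl(S(\ell_j,q)\bigr)_j&\bigl(S(\ell_j,\ell_l^\#)\bigr)_{j,l}\end{pmatrix}}{\det\bigl(S(\ell_j,\ell_l^\#)\bigr)_{j,l}},
\end{equation}
which means $K_t=S$ if $\delta=0$. In the basis $(e_a)$ the diagonal entries of $\mu(t)$ are constant, and
\begin{equation}\label{entries}
\mu_{ab}(t)=i\bigl(y(p_a)-y(p_b)\bigr)K_t(p_a,p_b),\qquad a\neq b.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{Psi}, $L_t\psi_t=y\psi_t$, and $\psi_t$ satisfies \eqref{complete} with the same $\rho$. Moreover
\[
\frac{d}{dt}\bigl(e^{-ith}\psi_t\bigr)=-i\Bigl(\sum_{j\leq0}x^j\Phi_j\Bigr)e^{-ith}\psi_t,
\]
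and the coefficients of this linear equation are holomorphic at $x=\infty$. Hence near every point of $\Gamma$ the function $\psi_t\exp(-it\int\xi_h)$ is meromorphic, of the same order as $e$.

Let $\mathcal B$ be the space of $\H$-valued functions which are holomorphic near the closed upper half-plane, including $\infty$, and vanish at $\infty$. Give it the scalar product $\frac1{2\pi}\int_\R F_1^*F_2\,dx$. By the definition of $\Delta$, the map $F\mapsto\psi_t^\#F$ sends $\mathcal B$ into $\A_{t\xi_h}$. It is isometric by \eqref{complete}.

Its image is the subspace $\A^0$ annihilated by $\Lambda$. Indeed, for $f\in\A_{t\xi_h}$ the only possible preimage is $\sum_{x(p)=x}\psi_tf/\rho$. This function is holomorphic on $\R$ and vanishes at $\infty$, since $\ord\rho=2\ord e$ on $\Gamma_0$. In the upper half-plane it is the function \eqref{inverse} multiplied by the invertible matrix $\Psi_t$. So it is holomorphic there exactly when $\Lambda$ annihilates $f$.

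For generic $q\in\Gamma_-$, the function $iK_t(\cdot,q)$ is the image of $i\psi_t(q)/(x-x(q))$, which lies in $\mathcal B$. Cauchy's formula gives $\ip{iK_t(\cdot,q)}f=f(\bar q)$ for $f\in\A^0$. Comparing with \eqref{reproduce}, we see that $K_t(\cdot,q)$ is the orthogonal projection of $S(\cdot,q)$ onto $\A^0$. But $\A^0$ is the orthogonal complement of the linearly independent vectors $S(\cdot,\ell_l^\#)$. Gram's formula for the projection gives \eqref{det} on $\Gamma_+\times\Gamma_-$. This set meets every component of $\Gamma\times\Gamma$, so \eqref{det} holds everywhere by analytic continuation.

Finally, apply $\psi_t^\#(p)$ and $\psi_t(q)$ to the two sides of
\[
L_t(x(p))-L_t(x(q))=(x(p)-x(q))X(t).
\]
We get $\psi_t^\#(p)X(t)\psi_t(q)=(y(p)-y(q))K_t(p,q)$. Since $\psi_t(p_a)=e_a$, this gives \eqref{entries}. The diagonal entries are constant by Proposition~\ref{prop:lax}.
\end{proof}

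\section{Asymptotics of the solutions for partial isometries of arbitrary rank}

Choose on each component of $C$ a real base point with finite $x$. Let $\Omega$ be the integral of $\xi_h$ from this point. The function $\Ima\Omega$ is single valued and changes sign under conjugation, so it vanishes over real $x$. Near each $p_0\in\Sigma$ we split
\begin{equation}\label{T}
-i\Omega=-iR+T,\qquad R=\Rea\Omega(p_0).
\end{equation}
Here $R$ is locally constant and real. The germ $T$ does not depend on the path of integration, is real linear in $h$, and has the real value $\Ima\Omega(p_0)$ at $p_0$.

Holomorphic germs $m$ along $\Sigma$ act on $J$ by multiplication, and on $J^*$ by $(\ell m)(f)=\ell(mf)$. The operator defined by $T$ has real eigenvalues. We shall also use the matrix function
\begin{equation}\label{TL}
T_L(x)=\sum_{p\in C,\ x(p)=x}T(p)\,\Pi(p),
\end{equation}
which is meromorphic near $x(\Sigma)$ and is determined by $\mu(0)$ and $h$.

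\begin{thm}\label{thm:main}
Let $\mu(t)$ be any solution of \eqref{flow}, in particular of any equation of the hierarchy \eqref{hier}.
\begin{enumerate}[(i)]
\item There are unique quasi-periodic solutions $\mu^+$ and $\mu^-$ such that
\[
\|\mu(t)-\mu^\pm(t)\|=O(1/|t|)\qquad\text{as }t\to\pm\infty.
\]
They are given by Proposition~\ref{prop:det} with $\Lambda$ replaced by
\[
\Lambda^\pm=\lim_{t\to\pm\infty}\Lambda e^{tT}.
\]
If $Z$ has no multiple points, the convergence is exponential.
\item The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $\mu$ is quasi-periodic,
\item $\mu$ is recurrent,
\item $T_L$ has no poles in $x(\Sigma)$,
\item $\Lambda T\subset\Lambda$.
\end{enumerate}
\item If $\mu$ solves \eqref{hier} and has the form \eqref{block}, then $\mu^\pm$ have this form with the same $B$ and $D$. The corresponding partial isometries satisfy $\|u(t)-u^\pm(t)\|=O(1/|t|)$. In general $O$ cannot be replaced by $o$, either in any given rank $r\geq2$ or for unitary $u$.
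\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a compact space of parameters.}
The cohomology classes of admissible differentials lie in the subspace $V\subset H^1(\Gamma,\R)$ fixed by conjugation, and they fill it. Indeed, every class is represented by a differential $\xi$ of the second kind with poles only over $\infty$, and for a class in $V$ we may replace $\xi$ by $(\xi+\xi^\#)/2$. Since $V$ is a rational subspace, its image $\mathbb T$ in $H^1(\Gamma,\R)/H^1(\Gamma,2\pi\mathbb Z)$ is a compact torus.

Fix paths from the base points to the points of $\Sigma$ and to the $p_a$. Use the conjugate paths for $\bar\Sigma$, and integrate from $q$ to $p$ through the base point. Near all these points the kernel
\[
\tilde S_\chi(p,q)=S_\xi(p,q)\exp\Bigl(i\int_q^p\xi\Bigr)
\]
depends only on the class $\chi\in\mathbb T$ of $\xi$, by \eqref{szego}. By Proposition~\ref{prop:szego} it is real analytic in $\chi$ on all of $\mathbb T$. The form $i\tilde S_\chi(\ell,\ell^\#)$ is positive definite, because it differs from $iS_\xi(\ell,\ell^\#)$ by the invertible substitution $\ell\mapsto\ell\exp(i\int\xi)$.

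Let $\mathrm{Gr}$ be the Grassmannian of $\delta$-dimensional subspaces of $J^*$. For $\Lambda'\in\mathrm{Gr}$, let $\K(\chi,\Lambda';p,q)$ be the quotient \eqref{det} formed with $\tilde S_\chi$ and a basis of $\Lambda'$. It does not depend on the basis, and its denominator never vanishes. So $\K$ is real analytic in $(\chi,\Lambda')$ on the compact manifold $\mathbb T\times\mathrm{Gr}$.

Let $\chi_t$ be the class of $t\xi_h$. We have $S_{t\xi_h}(p,q)=e^{-it\Omega(p)}\tilde S_{\chi_t}(p,q)e^{it\Omega(q)}$. Hence \eqref{det} and \eqref{T} give
\begin{equation}\label{hull}
K_t(p,p_b)=e^{-it(\Omega(p)-\Omega(p_b))}\,\K\bigl(\chi_t,\Lambda e^{tT}e^{-itR};p,p_b\bigr)
\end{equation}
for $p$ near $\Sigma$ and for $p=p_a\neq p_b$. The numbers $\Omega(p_a)$ are real. So $\chi_t$, the phases $e^{-it\Omega(p_a)}$ and the values of $e^{-itR}$ together form a one-parameter subgroup $\tau_t$ of a torus $\mathbb T'$. By \eqref{entries},
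\begin{equation}\label{model}
\mu(t)=\mathcal F\bigl(\tau_t,\Lambda e^{tT}\bigr),
\end{equation}
where $\mathcal F$ is a real analytic function on $\mathbb T'\times\mathrm{Gr}$ which does not depend on $h$.

\emph{Step 2: proof of (i).}
Since $T$ has real eigenvalues, the Pl\"ucker vector of $\Lambda e^{tT}$ is a finite sum $\sum e^{ct}t^jw_{c,j}$ with real exponents $c$ and constant vectors $w_{c,j}$. Divide it by the factor $e^{ct}t^j$ of the dominant non-zero term. This shows that $\Lambda e^{tT}$ converges as $t\to\pm\infty$, with error $O(1/|t|)$. If $Z$ has no multiple points, then $T$ is diagonalizable on $J$. In that case no powers of $t$ occur and the error is exponentially small.

The limits $\Lambda^\pm$ are invariant under $e^{tT}$. So replacing $\Lambda$ by $\Lambda^\pm$ in Proposition~\ref{prop:det} gives the quasi-periodic functions
\[
\mu^\pm(t)=\mathcal F(\tau_t,\Lambda^\pm).
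\]
The estimates in (i) follow because $\mathcal F$ is Lipschitz. Choose $t_j\to\pm\infty$ such that $\tau_{t_j}$ tends to the identity. Then $\mu(t+t_j)\to\mu^\pm(t)$ locally uniformly in $t$. Hence $\mu^\pm$ are solutions, and every continuous integral of motion has the same value on them as on $\mu$. They are unique because a quasi-periodic function tending to zero vanishes.

\emph{Step 3: proof of (ii).}
Formula \eqref{model} gives (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear.

Let $U$ be a union of small disjoint discs centred at the points of $x(\Sigma)$. The functions on $x^{-1}(U)$ with divisor $\geq-\Delta$ form a free module of rank $d$ over the holomorphic functions on $U$. Fix a basis of it. Let $\hat m(x)$ be the matrix of multiplication by a holomorphic function $m$. For generic $x$ its eigenvalues are the values of $m$ over $x$. Let $E_t(x)$ be the matrix of the map $F\mapsto e^{it\Omega}\psi_t^\#F$. Then
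\begin{equation}\label{E}
E_t=e^{it\hat\Omega}E_0\Psi_t^{-1},\qquad E_t^{-1}\hat TE_t=\Psi_tT_L\Psi_t^{-1},
\end{equation}
where the second identity follows from \eqref{inverse}. On germs at $x(\Sigma)$, the image of $E_t$ is the annihilator of $\Lambda e^{-it\Omega}$. The matrix $T_L=E_0^{-1}\hat TE_0$ is holomorphic exactly when the image of $E_0$ is invariant under $T$. This proves (c)$\Leftrightarrow$(d).

It remains to prove (b)$\Rightarrow$(c). The polynomial $\Tr W(x)$ consists of the positive powers of $x$ in $\Tr h(x,L(x))=\sum_{x(p)=x}h(p)$, so it does not depend on $t$. The function
\[
\sum_{p\in\Gamma,\ x(p)=x}\Ima\Omega(p)-\Ima\Tr W(x)
\]
is harmonic on $\C$, bounded at infinity and zero on $\R$. It therefore vanishes, and \eqref{E} gives
\begin{equation}\label{detE}
|\det E_t(x)|=|\det E_0(x)|\qquad\text{for all }t.
\end{equation}

Let $\mu(t_j)\to\mu(0)$, where we may assume that $t_j\to+\infty$ or $t_j\to-\infty$, and that $\tau_{t_j}$ converges. Then $\Lambda e^{-it_j\Omega}$ converges to $\Lambda_\infty=\Lambda^\pm\lim e^{-it_jR}$. This subspace is invariant under $T$, because multiplications commute.

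The column $E_te_b$ represents the function $x\,e^{it\Omega}K_t(\cdot,p_b)$. So by \eqref{hull} the matrices $E_{t_j}$ converge locally uniformly on $U$ to a holomorphic matrix $E_\infty$. The image of $E_\infty$ on germs is contained in the annihilator of $\Lambda_\infty$. By the Smith normal form, the codimension of this image is the number of zeros of $\det E_\infty$ in $x(\Sigma)$, counted with multiplicity. By \eqref{detE} this number is the same as for $E_0$, namely $\delta$. So the image is the whole annihilator. It is therefore invariant under $T$, and $E_\infty^{-1}\hat TE_\infty$ has no poles in $x(\Sigma)$.

Now fix a generic $x\in U$, and a polynomial $\varphi$ with $\varphi(y(p))=T(p)$ for all $p\in C$ over $x$. Then $\Psi_tT_L\Psi_t^{-1}=\varphi(L_t(x))$ at this $x$. Since $L_{t_j}\to L_0$, passing to the limit in \eqref{E} gives $E_\infty^{-1}\hat TE_\infty=T_L$. This proves (c).

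\emph{Step 4: proof of (iii).}
The matrices $\mu_{++}=0$, $D$ and $B$ are constant along $\mu$, so by Step 2 they are the same for $\mu^\pm$. The partial isometry is a fixed linear function of $\mu$, which gives the estimate. Its optimality is Proposition~\ref{prop:sharp}.
\end{proof}

Under a non-degeneracy condition on the flow the determinants disappear from the limits, and the passage from $\mu^-$ to $\mu^+$ is a phase shift.

\begin{cor}\label{cor:shift}
Suppose that $\Ima\Omega$ takes distinct values at distinct points of $Z$, and that $\xi_h$ does not vanish at the multiple points of $Z$. Then there are divisors $0\leq I_\pm\leq Z$ of degree $\delta$ such that
\[
\mu^\pm_{ab}(t)=i\bigl(y(p_a)-y(p_b)\bigr)S^\pm_{t\xi_h}(p_a,p_b),\qquad a\neq b,
\]
where $S^\pm$ is the kernel \eqref{szego} for the divisor $\Delta-I_\pm+\bar I_\pm$. Modulo periods, the corresponding vectors $\zeta$ are $\zeta^\pm=\zeta+\int_{\bar I_\pm}^{I_\pm}\omega$.
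\end{cor}
\begin{proof}
By the hypotheses, every multiplication operator on $J$ is a polynomial in $T$. So the annihilator of $\Lambda^\pm$ is a submodule, and it equals $\mathcal O_\Sigma(\Delta-I_\pm)$ for some $I_\pm$ as stated. The divisor $\Delta-I_\pm+\bar I_\pm$ satisfies \eqref{Delta}, and its space $\A_\xi$ is the annihilator of $\Lambda^\pm$ in the original space $\A_\xi$. After multiplication by $i$, both $S^\pm_\xi$ and the quotient \eqref{det} formed with $\Lambda^\pm$ are reproducing kernels of this space. Hence they coincide. The formula for $\zeta^\pm$ is the bilinear relation for differentials of the third kind.
\end{proof}

We can now say exactly when the behaviour known in rank one persists.

\begin{cor}\label{cor:all}
For any initial value $\mu(0)$ the following are equivalent:
\begin{enumerate}[(a)]
\item the solution of \eqref{hier} is jointly quasi-periodic in all the times $t^n_k$,
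\item the solution of each single equation \eqref{hier} is recurrent,
\item the differential $\Pi\,dx$ has no poles over the upper half-plane.
\end{enumerate}
\end{cor}
\begin{proof}
The implication (a)$\Rightarrow$(b) is clear. Under (c), $T_L\,dx$ is the trace of a holomorphic differential, so it is holomorphic for every $h$. By Theorem~\ref{thm:main}, $\Lambda e^T=\Lambda$ for every $h$. Then \eqref{model} with $t=1$ and $h=\sum t^n_kh^n_k$ gives (a).

Assume (b). The elements $h$ for which $T_L$ has no poles form a real vector space. By Theorem~\ref{thm:main} they are those for which the solution is recurrent. So this space contains all $h^n_k$. It contains the monomials $x^{-n}y^j$ with $j\leq n$, for which $W=0$. It also contains $\R[x,y]$, for which $\Phi_0=h(0,P_+)$ and the flow is periodic. These elements span $\R[x,x^{-1},y]$, so $T_L$ has no poles for any $h$.

Suppose that $\Pi\,dx$ has a pole of order $m$ at $p_0\in C$, where $x_0=x(p_0)$ is in the upper half-plane. Then $x_0\in x(\Sigma)$. Let $w$ be a local coordinate centred at $p_0$. By the Riemann--Roch theorem there is a meromorphic function $f$ on $C$, with poles only over $\infty$, which agrees with $iw^{m-1}$ to high order at $p_0$ and vanishes to high order at all other points over $x_0$ and $\bar x_0$.

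The function $f+f^\#$ is a polynomial in $y$ with coefficients in $\R(x)$. Truncate the expansions of these coefficients at infinity far enough. This gives an element $h$ for which $h-f-f^\#$ is holomorphic over $\infty$, so that $\xi_h=d(f+f^\#)$. For this $h$,
\[
\Res_{x_0}T_L\,dx=\Res_{p_0}w^{m-1}\Pi\,dx\neq0,
\]
which is a contradiction.
\end{proof}

\begin{rem}
Let $\mu(0)$ have the form \eqref{block} with $u$ of rank one. The initial space of $u$ and the projections of its final space on the eigenspaces of $D$ span a subspace invariant under $L_0(x)$. On the orthogonal complement, $L_0(x)$ is diagonal in a constant basis. On the subspace itself, with $z=y/x$, the curve is the graph
\[
1/x=z-\sum_j\frac{r_j}{z-a_j},
\]
where $r_j>0$ and the $ia_j$ are distinct eigenvalues of $D$. It is rational, and smooth for $x\neq0,\infty$. So condition (c) holds and we can take $Z=0$. Formula \eqref{entries} becomes $\mu_{ab}(t)=\mu_{ab}(0)e^{-it(\Omega(p_a)-\Omega(p_b))}$, which recovers the main theorem of \cite{GT1}.
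\end{rem}

\begin{rem}
Section~\ref{sec:spectral} and parts (i), (ii) of Theorem~\ref{thm:main} use only that $P_+$ is hermitian. They therefore hold for the flows \eqref{flow} with any hermitian matrix in its place, that is, for the argument shift flows on $\mathfrak u(d)$ \cite{Man,MF}. For example, replace $P_+$ by $A^2$, where $A$ is positive definite and diagonal. Take $h=x^{-1}\varphi(y)$, where the real polynomial $\varphi$ agrees with $\sqrt y$ to first order on the spectrum of $A^2$. Then \eqref{flow} becomes $\dot\mu=[\mu,\varpi]$ with $\mu=A\varpi+\varpi A$. Thus every solution of the Euler equations of the free $d$-dimensional rigid body is within $O(1/|t|)$ of a quasi-periodic one as $t\to\pm\infty$.
\end{rem}

\section{Conclusion}

We have determined the long time behaviour of the hierarchy \eqref{hier} for all initial values in finite dimension, and hence on partial isometries of every rank, including unitary ones. The quasi-periodicity found in rank one persists exactly under the condition of Corollary~\ref{cor:all}. Along any flow, a solution is either quasi-periodic, or non-recurrent and asymptotic to the quasi-periodic solutions of Theorem~\ref{thm:main}, with the optimal general rate $1/|t|$. The proof depends on the compactness of the spectral curve and of the Grassmannian $\mathrm{Gr}$. It does not cover the infinite dimensional setting of \cite{GT2}, about which we make no claim.

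\begin{thebibliography}{99}

\bibitem{AHH} M.R. Adams, J. Harnad, J. Hurtubise, \emph{Isospectral Hamiltonian flows in finite and infinite dimensions II. Integration of flows}. Comm. Math. Phys. \textbf{134} (1990), 555--585.

\bibitem{AV} D. Alpay, V. Vinnikov, \emph{Indefinite Hardy spaces on finite bordered Riemann surfaces}. J. Funct. Anal. \textbf{172} (2000), 221--248.

\bibitem{BV} J.A. Ball, V. Vinnikov, \emph{Zero-pole interpolation for matrix meromorphic functions on a compact Riemann surface and a matrix Fay trisecant identity}. Amer. J. Math. \textbf{121} (1999), 841--888.

\bibitem{BG} M. Bertola, M. Gekhtman, \emph{Effective inverse spectral problem for rational Lax matrices and applications}. arXiv:0705.0120.

\bibitem{BKS} M. Bertola, D. Korotkin, R. Sasani, \emph{Szeg\H o kernel and symplectic aspects of spectral transform for extended spaces of rational matrices}. arXiv:2303.05602.

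\bibitem{BT} A.V. Bolsinov, I.A. Taimanov, \emph{Integrable geodesic flows with positive topological entropy}. Invent. Math. \textbf{140} (2000), 639--650.

\bibitem{Dub} B.A. Dubrovin, \emph{Completely integrable Hamiltonian systems associated with matrix operators and Abelian varieties}. Funct. Anal. Appl. \textbf{11} (1977), 265--277.

\bibitem{Fay} J.D. Fay, \emph{Theta Functions on Riemann Surfaces}. Lecture Notes in Math. 352, Springer, 1973.

\bibitem{GO} T. Goli\'nski, A. Odzijewicz, \emph{Hierarchy of Hamilton equations on Banach Lie--Poisson spaces related to restricted Grassmannian}. J. Funct. Anal. \textbf{258} (2010), 3266--3294.

\bibitem{GT1} T. Goli\'nski, A.B. Tumpach, \emph{Integrable system on partial isometries: a finite dimensional picture}. arXiv:2311.07412.

\bibitem{GT2} T. Goli\'nski, A.B. Tumpach, \emph{Geometry of integrable systems related to the restricted Grassmannian}. SIGMA \textbf{20} (2024), 104.

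\bibitem{Izo} A. Izosimov, \emph{Singularities of integrable systems and nodal curves}. arXiv:1408.4844.

\bibitem{KLSS} S. Klein, E. L\"ubcke, M.U. Schmidt, T. Simon, \emph{Singular curves and Baker--Akhiezer functions}. arXiv:1609.07011.

\bibitem{Man} S.V. Manakov, \emph{Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body}. Funct. Anal. Appl. \textbf{10} (1976), 328--329.

\bibitem{MF} A.S. Mishchenko, A.T. Fomenko, \emph{Euler equations on finite-dimensional Lie groups}. Math. USSR Izv. \textbf{12} (1978), 371--389.

\bibitem{Per} D.H. Peregrine, \emph{Water waves, nonlinear Schr\"odinger equations and their solutions}. J. Austral. Math. Soc. Ser. B \textbf{25} (1983), 16--43.

\bibitem{Sha} M.A. Shayman, \emph{Phase portrait of the matrix Riccati equation}. SIAM J. Control Optim. \textbf{24} (1986), 1--65.

\bibitem{Tai} I.A. Taimanov, \emph{Singular spectral curves in finite gap integration}. arXiv:1102.1145.

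\end{thebibliography}

\end{document}
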